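# Unboundedly many nodal solutions for the fractional p-Laplacian with asymmetric reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iannizzotto and Livrea proved that $(-\Delta)^s_pu=\lambda|u|^{q-2}u+g(x,u)$, with $q<p$ and an asymmetric $g$, has four nontrivial Dirichlet solutions for small $\lambda$, one of them nodal. Keeping only one of their six hypotheses on $g$, we prove that the number of nodal solutions tends to infinity as $\lambda\to0$, for every $p>1$. If the even part of $g$ vanishes at $0$ to an order higher than $p-1$, this number is at least a negative power of $\lambda$. Beyond an explicit order, and also for generic $g$, it is infinite for every $\lambda>0$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded Lipschitz domain, and let $0<s\le1$ and $1<q<p<\infty$. For a Carathéodory function $g$, consider

$$(-\Delta)^s_pu=\lambda|u|^{q-2}u+g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c.\tag{$P_\lambda$}$$

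Solutions are weak solutions in $X=\{u\in W^{s,p}(\mathbb R^N):u=0\text{ a.e. in }\Omega^c\}$, normed by

$$\|u\|^p=\iint\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy .$$

For $s=1$ we set $\|u\|=\|\nabla u\|_p$, and the operator is $-\Delta_p$. A solution is *nodal* if $u^+\neq0\neq u^-$.

### Known results

Iannizzotto and Livrea [IL] assume

$$p\ge2,\qquad s<1,\qquad ps<N,\qquad \partial\Omega\in C^{1,1}.\tag{S}$$

Write $G(x,t)=\int_0^tg(x,\tau)\,d\tau$ and $p_s^*=Np/(N-ps)$, and let $\lambda_1$ be the first eigenvalue. Their hypothesis $\mathbf H_1$ consists of the following conditions, all uniform in $x$:

1. $|g(x,t)|\le C(1+|t|^{\bar r-1})$ for some $\bar r\in(p,p_s^*)$.
2. $G(x,t)/t^p\to\infty$ as $t\to+\infty$.
3. $\liminf_{t\to+\infty}(tg-pG)/t^\beta>0$ for some $\beta$ with $\max\{q,N(\bar r-p)/(ps)\}<\beta<p_s^*$.
4. The lower and upper limits of $g/(|t|^{p-2}t)$ at $t=0$ lie in $[-\eta_1(x),\eta_2(x)]$.
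5. $\limsup_{t\to-\infty}pG/|t|^p\le\theta(x)$.

Here $\eta_1,\eta_2,\theta\in L^\infty(\Omega)_+$, and $\eta_2,\theta$ are at most $\lambda_1$ and not identically $\lambda_1$. Hypothesis $\mathbf H_2$ strengthens condition 4 to $g=o(|t|^{p-1})$ and adds that $tg(x,t)\ge0$ near $t=0$.

For small $\lambda$, they obtain two positive solutions and a negative one under $\mathbf H_1$ [IL, Theorem 3.5]. Their main theorem adds **one** nodal solution under $\mathbf H_2$ [IL, Theorem 4.6].

Related results are as follows.

* Frassu and Iannizzotto [FI] obtain five solutions for a different class of reactions. Again only one is nodal.
* If the reaction is *odd* near $0$, there are infinitely many small solutions. See [HS] for the fractional case and [MMP] for the local analogue of [IL].
* For the classical Laplacian, infinitely many small solutions persist under sufficiently flat non-odd perturbations [H, K1, ZZ]. For local operators, any prescribed finite number persists under sufficiently small perturbations [DL, LL, K2].
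* The preprint [LiL] announces infinitely many large solutions without oddness for $-\Delta$ under a two-sided Ambrosetti–Rabinowitz condition. It does not cover $(P_\lambda)$ or address nodal solutions.

For $s<1$, I know of no result giving more than one nodal solution of $(P_\lambda)$ without oddness near $0$.

### New results

Define

$$m=\frac{N(p-q)}{ps},\qquad \kappa=\frac{m(q+m)}q,\qquad r_0=q+\kappa,\qquad \vartheta=\min\Big\{1,\frac{q+m}{q(ps+p-1)}\Big\}.$$

Our basic assumption is local and follows from condition 4:

$$|g(x,t)|\le L|t|^{p-1}\quad\text{for a.e. }x\text{ and all }|t|\le t_0,\tag{G}$$

for some $L,t_0>0$. For $0<\tau\le t_0$ we measure the failure of oddness by

$$\omega(\tau)=\omega_g(\tau)=\operatorname*{ess\,sup}_{x\in\Omega}\ \sup_{0<|t|\le\tau}\frac{|g(x,t)+g(x,-t)|}{|t|^{p-1}}.$$

Let $\mathcal N(\lambda)\le\infty$ be the number of nodal solutions of $(P_\lambda)$ with $\|u\|_\infty\le t_0$.

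**Theorem 1.** *Assume* (G).

**(a)** *If $\omega(\tau)\to0$ as $\tau\to0$, in particular if $g=o(|t|^{p-1})$ uniformly in $x$, then $\mathcal N(\lambda)\to\infty$ as $\lambda\to0^+$.*

**(b)** *Suppose $\omega(\tau)=O(\tau^{r-p})$ with $r>p$. If $r<r_0$, there is $c>0$ such that*

$$\mathcal N(\lambda)\ge c\,\lambda^{-\vartheta(r-p)/(r_0-r)}\quad\text{for all small }\lambda>0.$$

*If $r=r_0$, then $\mathcal N(\lambda)=\infty$ for all small $\lambda>0$.*

**(c)** *If $\liminf_{\tau\to0}\tau^{p-r_0}\omega(\tau)=0$, then for every $\lambda>0$ there is a sequence of nodal solutions tending to $0$ in $X\cap L^\infty$.*

By (a), **under the unchanged hypotheses of [IL], "four solutions" can be replaced by any prescribed number**. The nodal solutions require neither (S), nor the sign condition, nor any condition at infinity.

For example, take $N=3$, $p=2$, $s=\frac12$, $q=\frac95$, and $g=(t^+)^{r-1}$ with $2<r<3$. Then $\mathbf H_2$ holds and $r_0=\frac{13}5$. For $r>\frac{13}{5}$ there are infinitely many nodal solutions for every $\lambda>0$.

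Infinite multiplicity is also the typical case. Let $\mathcal G$ be the Banach space of Carathéodory functions $\tilde g$ that vanish for $|t|\ge1$, are $o(|t|^{p-1})$ at $0$ uniformly in $x$, and have finite norm $\operatorname{ess\,sup}_x\sup_{t\neq0}|\tilde g|/|t|^{p-1}$. Adding such a function to $g$ preserves $\mathbf H_1$.

**Theorem 2.** *Let $g=o(|t|^{p-1})$ at $0$, uniformly in $x$. For all $\tilde g$ in a dense $G_\delta$ subset of $\mathcal G$, the problem with $g+\tilde g$ has infinitely many nodal solutions for every $\lambda>0$.*

On a ball, the condition on $\omega$ disappears in an open range of exponents.

**Theorem 3.** *Let $\Omega$ be a ball centred at $0$, and let $g=g(|x|,t)$ satisfy* (G). *Then Theorem 1 holds for radial solutions with $r_0$ replaced by $q+\kappa/N$. In particular, if $N(p-q)<pqs(ps-1)$, then* (G) *alone gives infinitely many radial nodal solutions for every $\lambda>0$.*

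Finally, the first nodal solution needs neither $\mathbf H_2$ nor smallness of $\lambda$.

**Theorem 4.** *Under* (S) *and $\mathbf H_1$, problem $(P_\lambda)$ has a nodal solution for every $\lambda>0$. In particular, the four-solution theorem of* [IL] *holds under $\mathbf H_1$.*

I do not prove infinite multiplicity at fixed $\lambda$ for every $g$ satisfying $\mathbf H_2$ on an arbitrary domain. For $s=1$, parts (a) and (c) of Theorem 1 have the qualitative predecessors listed above. The rate in (b), and the counting theorem behind it (Theorem 9), appear to be new even for $-\Delta$.

### Method

Extending an odd map over a hemisphere inside a sublevel set is the classical device of perturbation from symmetry [BB, St]. We combine it with three further ingredients:

* a scale-invariant $L^\infty$ bound, which lets us truncate at a height adapted to the energy;
* a contraction of sublevel sets through a thin boundary layer, at an explicit energy cost;
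* an average over energy levels, which turns that cost into a count of critical values.

## 2. Three estimates

In Sections 2–4, constants depend only on $N,p,q,s,\Omega$ unless indicated otherwise. We write $J^c=\{J\le c\}$.

The space $X$ is uniformly convex and embeds compactly in $L^p(\Omega)$. Let $A:X\to X^*$ be the derivative of $\|\cdot\|^p/p$. It has the $(S)_+$ property, so bounded Palais–Smale sequences of the subcritical functionals below have convergent subsequences. We also use the standard inequality $\|(u-k)^+\|^p\le\langle Au,(u-k)^+\rangle$ for $k\ge0$.

For $h>0$,

$$h^{-N}\iint_{|x-y|<h}|u(x)-u(y)|^p\,dx\,dy\le Ch^{ps}\|u\|^p.\tag{1}$$

This is immediate for $s<1$. For $s=1$ it follows from $\|u(\cdot+z)-u\|_p\le|z|\|\nabla u\|_p$.

Let $P_h$ denote averaging over the cubes of a grid of side $h$. Jensen's inequality and (1) give

$$\|u-P_hu\|_{L^p(\mathbb R^N)}\le Ch^s\|u\|.\tag{2}$$

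If $V=|\{u\neq0\}|$, Hölder's inequality on each cube gives $\|P_hu\|_p\le(V/h^N)^{1-1/p}\|u\|_p$. Choosing $h$ to make this factor $\frac12$, we obtain

$$\|u\|_p\le C\,|\{u\ne0\}|^{s/N}\|u\|.\tag{3}$$

**Lemma 5.** *Let $0<e\le1$. If there is an odd continuous map from $S^{n-1}$ into $\{u\in X:\frac1p\|u\|^p-\frac2q\|u\|_q^q\le-e\}$, then $n\le Ce^{-m/q}$.*

*Proof.* On $\ker P_h$, (2) gives $\|u\|_q\le Ch^s\|u\|$. Hence, on this kernel,

$$\tfrac1p\|u\|^p-\tfrac2q\|u\|_q^q\ge-Ch^{spq/(p-q)}=-Ch^{Nq/m}.$$

Take $h=c\,e^{m/(Nq)}\le1$ with $c$ so small that the right side exceeds $-e$. The composition of the given map with $P_h$ is then odd and has no zero. By the Borsuk–Ulam theorem, $n\le\dim P_hX\le Ch^{-N}$. ∎

**Lemma 6.** *If $u\in X$ and $Au=v$ weakly, where $|v|\le L_1|u|^{q-1}$, then $\|u\|_\infty^{q+m}\le C(L_1)\|u\|_q^q$.*

*Proof.* We use De Giorgi iteration. For $K>0$ put

$$k_j=K(1-2^{-j}),\qquad u_j=(u-k_j)^+,\qquad \Omega_j=\{u>k_j\},\qquad z_j=\|u_j\|_q^q.$$

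On $\Omega_{j+1}$ we have $u_j\ge2^{-j-1}K$, and hence $u\le2^{j+1}u_j$. Testing the equation with $u_{j+1}$, we get

$$|\Omega_{j+1}|\le2^{(j+1)q}K^{-q}z_j,\qquad \|u_{j+1}\|^p\le L_1\int_{\Omega_{j+1}}u^q\le L_12^{(j+1)q}z_j .$$

Let $\alpha=qs/N$ and $B=2^{q(1+\alpha)}$. By Hölder's inequality and (3),

$$z_{j+1}\le C|\Omega_{j+1}|^{1-q/p+\alpha}\|u_{j+1}\|^q\le CB^jK^{-\alpha(q+m)}z_j^{1+\alpha}.$$

Thus $y_j=z_j/K^{q+m}$ satisfies $y_{j+1}\le CB^jy_j^{1+\alpha}$. If $y_0\le C^{-1/\alpha}B^{-1/\alpha^2}$, induction gives $y_j\le B^{-j/\alpha}y_0\to0$, so $u\le K$. This smallness condition holds when $K^{q+m}$ is a suitable multiple of $\|u\|_q^q$. The same argument applies to $-u$. ∎

**Lemma 7.** *Let $\mu>0$. If $u\in X\cap L^\infty$, $u\ge0$, $u\ne0$ and $Au\ge\mu u^{q-1}$ weakly, then $\|u\|_\infty^{p-q}\ge c\mu$.*

*Proof.* For $0\le\varphi\in C_c^\infty(\Omega)$ and $\varepsilon>0$, put $v_\varepsilon=\varphi^p/(u+\varepsilon)^{p-1}\in X$. The discrete Picone inequality [BF, Proposition 4.2] states that

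$$|u(x)-u(y)|^{p-2}(u(x)-u(y))(v_\varepsilon(x)-v_\varepsilon(y))\le|\varphi(x)-\varphi(y)|^p.\tag{4}$$

Integrating this, or using the local Picone inequality [AH] when $s=1$, gives

$$0\le\mu\int_\Omega u^{q-1}v_\varepsilon\le\langle Au,v_\varepsilon\rangle\le\|\varphi\|^p.\tag{5}$$

We claim that $u>0$ a.e. in $\Omega$. For $s=1$ this is the strong minimum principle. For $s<1$, the left side of (4) tends to $-\infty$ as $\varepsilon\to0$ wherever $u(x)=0<\varphi(x)$ and $u(y)>0$. If this set had positive measure, (4) and Fatou's lemma would give $\langle Au,v_\varepsilon\rangle\to-\infty$, contrary to (5). Since $\varphi$ is arbitrary, the claim follows.

Now fix $\varphi\neq0$ and let $\varepsilon\to0$ in (5). We obtain $\mu\|u\|_\infty^{q-p}\|\varphi\|_p^p\le\|\varphi\|^p$. ∎

## 3. Contraction through a boundary layer

Put

$$I(u)=\frac1p\|u\|^p-\frac1q\|u\|_q^q,\qquad \sigma=\frac{p-q}{q(ps+p-1)}.$$

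**Proposition 8.** *There are $e_0,C_1>0$ such that, for $0<e\le e_0$, the set $I^{-e}$ is nonempty and its inclusion into $I^{-e+C_1e^{1+\sigma}}$ is null-homotopic.*

*Proof.* For $u\ne0$ let $R(u)=\|u\|/\|u\|_q$. For large $T$ put $\eta=T^{-1/(s+1-1/p)}$. We first contract $\{R\le T\}$ inside $\{R\le(1+C\eta)T\}$.

*Step 1: vacating a layer.* In suitable coordinates there is a cylinder $Q=B'\times(-l,l)$ such that $\Omega\cap Q=\{x\in Q:x_N>\gamma(x')\}$, with $\gamma$ Lipschitz and $|\gamma|\le l/4$. Fix a ball $B''\Subset B'$ and $0\le\zeta\in C_c^\infty(Q)$ with $\zeta=1$ on $B''\times[-l/2,l/2]$.

For small $t\ge0$, the map $\phi_t(x)=(x',x_N+t\zeta(x))$ is a diffeomorphism of $\mathbb R^N$. It is the identity outside $Q$, is increasing on vertical lines, and moves no point downwards. Therefore

$$\phi_t(\Omega)\subset\Omega\setminus\Sigma_t,\qquad \Sigma_t=\{x:x'\in B'',\ 0<x_N-\gamma(x')<t\}\subset\Omega.$$

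Its Jacobian and bi-Lipschitz constants are $1+O(t)$. By a change of variables, $u_t=u\circ\phi_t^{-1}$ lies in $X$, vanishes on $\Sigma_t$, and satisfies

$$R(u_t)\le(1+Ct)R(u).$$

The map $(t,u)\mapsto u_t$ is continuous. Indeed, these linear operators are uniformly bounded on $W^{s,p}(\mathbb R^N)$, and $t\mapsto u_t$ is continuous for $u$ in the dense subspace $C_c^\infty(\mathbb R^N)$. We run this homotopy up to $t=\eta$.

*Step 2: a bump in the layer.* Fix nonzero $\chi_1\in C_c^\infty(B'')$ and $\chi_2\in C_c^\infty(0,1)$, and put

$$\psi(x)=\chi_1(x')\,\chi_2\big((x_N-\gamma(x'))/\eta\big).$$

Then $\psi$ is supported in $\Sigma_\eta$, and

$$\|\psi\|_q=c\eta^{1/q},\qquad\|\psi\|_p\le C\eta^{1/p},\qquad\|\nabla\psi\|_p\le C\eta^{1/p-1}.$$

For $s<1$ it follows that

$$\|\psi\|^p=\int\frac{\|\psi(\cdot+z)-\psi\|_p^p}{|z|^{N+ps}}\,dz\le C\eta\int\frac{\min\{1,|z|/\eta\}^p}{|z|^{N+ps}}\,dz= C\eta^{1-ps}.$$

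The final bound also holds for $s=1$. With $q'=q/(q-1)$, we conclude that

$$R(\psi)\le C\eta^{1/p-s-1/q}=CT\eta^{1/q'}.$$

*Step 3: contraction to the bump.* Let $v=u_\eta$, where $R(u)\le T$, and let $v^t=(1-t)v+t\psi$ for $0\le t\le1$. Since $v\psi=0$, we have $v^t\ne0$ and $\|v^t\|_q^q=\|(1-t)v\|_q^q+\|t\psi\|_q^q$. The triangle inequality and Hölder's inequality in $\mathbb R^2$ give

$$\|v^t\|\le R(v)\|(1-t)v\|_q+R(\psi)\|t\psi\|_q\le\big(R(v)^{q'}+R(\psi)^{q'}\big)^{1/q'}\|v^t\|_q.$$

Hence $R(v^t)\le T\big((1+C\eta)^{q'}+C\eta\big)^{1/q'}\le(1+C'\eta)T$. Steps 1 and 3 together give the required contraction $H$.

*Step 4: return to $I$.* Let $d=\frac1q-\frac1p$ and $\ell=\frac{pq}{p-q}$. Along the ray through $u\ne0$, the functional $I$ first decreases and then increases. Its minimum is attained at

$$\mathfrak n(u)=\big(\|u\|_q^q/\|u\|^p\big)^{1/(p-q)}u,\qquad\text{and}\qquad I(\mathfrak n(u))=-d\,R(u)^{-\ell}.$$

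In particular, $I^{-e}\neq\emptyset$ for small $e$.

Define $T$ by $e=dT^{-\ell}$. Then $I^{-e}\subset\{R\le T\}$ and $\eta=(e/d)^\sigma$. Move each $u\in I^{-e}$ along its ray to $\mathfrak n(u)$, and then apply $\mathfrak n\circ H$. This homotopy ends at the single point $\mathfrak n(\psi)$, and along it

$$I\le-e(1+C'\eta)^{-\ell}\le-e+C_1e^{1+\sigma}.\qquad∎$$

## 4. The counting theorem

Let $\nu=(q+m)\sigma$.

**Theorem 9.** *There is $c_0=c_0(N,p,q,s,\Omega)\in(0,1)$ with the following property. Let $0<M\le c_0$ and $0\le a\le c_0$. Let $f$ be a Carathéodory function on $\Omega\times[-M,M]$ satisfying*

$$\big|f(x,t)-|t|^{q-2}t\big|\le a|t|^{q-1},\qquad |f(x,t)+f(x,-t)|\le c_0M^\kappa|t|^{q-1}.\tag{6}$$

*Then $Au=f(x,u)$ has at least $c_0/(a+M^\nu)$ nodal solutions in $X$ with $\|u\|_\infty\le M$ and pairwise distinct negative energies.*

*Proof.* We decrease $c_0$ finitely many times. All other constants are independent of $c_0,a,M,f$.

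For $|t|>M$ put $f(x,t)=(|t|/M)^{q-1}f(x,M\operatorname{sgn}t)$. Then (6) holds for all $t$. Let

$$F(x,t)=\int_0^tf(x,\tau)\,d\tau,\qquad \Phi(u)=\frac1p\|u\|^p-\int_\Omega F(x,u)\,dx.$$

The functional $\Phi$ is $C^1$ and coercive, so it satisfies the Palais–Smale condition.

Put $c_1=(p-q)/(2q)$. For small $c_0$ we have $a\le\frac12$ and $pF-tf\ge[\frac pq(1-a)-(1+a)]|t|^q\ge c_1|t|^q$. Thus

$$\langle\Phi'(u),u\rangle\ge p\Phi(u)+c_1\|u\|_q^q.\tag{7}$$

Let $C_\infty$ be the constant of Lemma 6 for $L_1=2$, and set

$$\Lambda=\frac{5p}{c_1},\qquad E=\frac{M^{q+m}}{C_\infty\Lambda},\qquad D=\{u\in X:\|u\|_q^q\le\Lambda E\}.$$

*Step 1: it suffices to count critical values in $[-2E,-E/2]$.* Let $u$ be a critical point at such a level. Then $u\ne0$, and $u\in D$ by (7). Lemma 6 gives $\|u\|_\infty\le M$, so $u$ solves the original equation. If $u$ had constant sign, Lemma 7 would apply to $|u|$ with $\mu=\frac12$. This is impossible for small $c_0$, so $u$ is nodal.

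*Step 2: localization.* Let $\pi:X\to D$ be the radial retraction. We claim that

$$\Phi(\pi u)\le\max\{\Phi(u),-4E\},\qquad I(\pi u)\le\max\{I(u),-4E\}.\tag{8}$$

Let $u\notin D$ and $\pi u=t_1u$. For $t\in[t_1,1]$, (7) shows that $\frac d{dt}\Phi(tu)>0$ whenever $\Phi(tu)\ge-4E$. So if $\Phi(\pi u)>-4E$, then $\Phi(tu)$ increases on $[t_1,1]$. This proves the first inequality. The second is the special case $f=|t|^{q-2}t$.

By (6), every $u\in D$ satisfies

$$|\Phi(u)-I(u)|\le\delta_1:=a\Lambda E,\qquad|\Phi(u)-\Phi(-u)|\le\delta_2:=c_0M^\kappa\Lambda E.\tag{9}$$

Define

$$W=2\delta_1+C_1(2E)^{1+\sigma}\le C(a+M^\nu)E.\tag{10}$$

For small $c_0$ we have $3E\le e_0$ and $\delta_1,\delta_2,W\le E/2$. Put $Y_c=\Phi^c\cap D$. For $c\ge-2E$ this set is nonempty, since it contains $\pi(I^{-3E})$.

*Step 3: if $c\in[-2E,-E]$ and $[c,c+W]$ contains no critical value, then $Y_c$ is contractible.* By (9), $Y_c\subset I^{c+\delta_1}$. Apply Proposition 8 with $e=-c-\delta_1\in[E/2,2E]$, and compose the homotopy with $\pi$. By (8) and (9), this contracts $Y_c$ inside $\Phi^{c+W}$.

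The deformation theorem [Mo, Chapter 5] gives a retraction $\varrho:\Phi^{c+W}\to\Phi^c$. By (8), $\pi\circ\varrho$ retracts $\Phi^{c+W}$ onto $Y_c$. Composing the contraction with this retraction proves the claim.

*Step 4: each such level raises an index.* For $c\in[-2E,-E/2]$, let $\iota(c)$ be the largest $n\ge0$ for which some odd continuous map $S^{n-1}\to X$ has image in $Y_c$. Here $S^{-1}=\emptyset$. The function $\iota$ is nondecreasing, and Lemma 5 gives

$$0\le\iota(c)\le CE^{-m/q}\le C'M^{-\kappa}.\tag{11}$$

Let $c$ be as in Step 3, and take such a map with $n=\iota(c)$. Since $Y_c$ is nonempty and contractible, the map extends to the upper hemisphere of $S^n$ with values in $Y_c$. Extend it oddly to the lower hemisphere. By (9), the image lies in $Y_c\cup(-Y_c)\subset Y_{c+\delta_2}$. Hence

$$\iota(c+\delta_2)\ge\iota(c)+1.\tag{12}$$

*Step 5: averaging.* We may assume that $[-2E,-E/2]$ contains only finitely many critical values, say $k$. Then (12) holds for all $c\in[-2E,-E]$ outside a set of measure at most $kW$. Using monotonicity and (11),

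$$E-kW\le\int_{-2E}^{-E}\big(\iota(c+\delta_2)-\iota(c)\big)\,dc\le\int_{-E}^{-E+\delta_2}\iota(c)\,dc\le C'c_0\Lambda E\le\frac E2$$

for small $c_0$. By (10), $k\ge E/(2W)\ge c_0/(a+M^\nu)$ after a last reduction of $c_0$. ∎

## 5. Proofs of Theorems 1–3

**Proof of Theorem 1.** Put $\rho=\lambda^{1/(p-q)}$ and $u=\rho v$. Then $(P_\lambda)$ becomes $Av=f(x,v)$, where

$$f(x,t)=|t|^{q-2}t+\rho^{1-p}g(x,\rho t).$$

If $\rho M\le t_0$ and $|t|\le M$, then

$$\big|f(x,t)-|t|^{q-2}t\big|\le LM^{p-q}|t|^{q-1},\qquad|f(x,t)+f(x,-t)|\le\omega(\rho M)M^{p-q}|t|^{q-1}.$$

Note that $\min\{p-q,\nu\}=(p-q)\vartheta$. By Theorem 9 there are $M_0,c>0$, independent of $\lambda$, such that

$$M\le M_0,\quad\rho M\le t_0,\quad\omega(\rho M)\le c_0M^{r_0-p}\tag{13}$$

together imply the existence of at least $cM^{-(p-q)\vartheta}$ nodal solutions with $\|u\|_\infty\le\rho M$.

(a) For each fixed $M\le M_0$, (13) holds for all small $\lambda$. Since $M$ can be arbitrarily small, $\mathcal N(\lambda)\to\infty$.

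(b) If $r<r_0$, take $M=K\rho^{(r-p)/(r_0-r)}$. Then

$$\omega(\rho M)\le C\rho^{r-p}M^{r-p}=CK^{r-r_0}M^{r_0-p}.$$

So (13) holds for a fixed large $K$ and all small $\lambda$, which gives the stated bound. If $r=r_0>p$ and $\lambda$ is small, then (13) holds for every $M\le M_0$.

(c) Fix $\lambda>0$. Choose $\tau_j\to0$ with $\tau_j^{p-r_0}\omega(\tau_j)\to0$, and put $M_j=\tau_j/\rho$. Then (13) holds for large $j$ and gives nodal solutions with $\|u_j\|_\infty\le\tau_j$. Testing the equation with $u_j$ shows that $\|u_j\|\to0$. ∎

**Proof of Theorem 2.** Fix $t_0$ as in (G), and let

$$\mathcal O_j=\big\{\tilde g\in\mathcal G:\ \omega_{g+\tilde g}(\tau)<\tau^{r_0-p}/j\ \text{ for some }0<\tau<\min\{t_0,1/j\}\big\}.$$

This set is open, because $\tilde g\mapsto\omega_{g+\tilde g}(\tau)$ is $2$-Lipschitz.

To prove density, take $\chi\in C_c(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Given $\tilde g\in\mathcal G$, put $\tilde g_\varepsilon=\tilde g-\chi(t/\varepsilon)(g+\tilde g)$. Since $g+\tilde g=o(|t|^{p-1})$, we have $\tilde g_\varepsilon\to\tilde g$ in $\mathcal G$ as $\varepsilon\to0$. Moreover $g+\tilde g_\varepsilon$ vanishes near $t=0$, so $\tilde g_\varepsilon\in\mathcal O_j$.

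By Baire's theorem, $\bigcap_j\mathcal O_j$ is a dense $G_\delta$. Theorem 1(c) applies to $g+\tilde g$ for every $\tilde g$ in this set. ∎

**Proof of Theorem 3.** Work in the closed subspace $X_{\rm rad}$ of radial functions. For radial $u$, the functional $\Phi'(u)$ is $O(N)$-invariant. Averaging test functions over $O(N)$ therefore shows that critical points of $\Phi|_{X_{\rm rad}}$ are solutions. Lemmas 6 and 7 apply to them unchanged.

Let $b$ be the radius of $\Omega$. Proposition 8 holds in $X_{\rm rad}$ with $\phi_t(x)=(1-t)x$ and $\psi(x)=\chi_2((1-|x|/b)/\eta)$, which satisfy the same estimates.

In Lemma 5, replace $P_h$ by the following operator. For $jh\le|x|<(j+1)h$, let $Q_hu(x)$ be the mean of $u$ over $B_h(jh\,x/|x|)$. This ball lies in $B_{2h}(x)$, so (1) and Jensen's inequality give (2) for $Q_h$. For radial $u$, the function $Q_hu$ is constant on each shell. Hence $\dim Q_hX_{\rm rad}\le C/h$ for $h\le1$, and Lemma 5 improves to $n\le Ce^{-m/(Nq)}$.

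Thus (11), Theorem 9 and Theorem 1 hold with $\kappa/N$ in place of $\kappa$. Finally, $q+\kappa/N<p$ is equivalent to $q+m<pqs$, that is, to $N(p-q)<pqs(ps-1)$. In that case the condition in (c) follows from $\omega\le2L$. ∎

## 6. Proof of Theorem 4

Assume (S) and $\mathbf H_1$. Fix $\lambda>0$ and write $f_\lambda=\lambda|t|^{q-2}t+g$. Let $C^0_s$ be the space of functions $u$ for which $u/\operatorname{dist}(\cdot,\Omega^c)^s$ extends continuously to $\overline\Omega$, with the supremum norm of this quotient. We use the following facts from [IL].

* There is a negative solution (Lemma 3.4).
* The solutions lying between two ordered solutions form a compact subset of $X$ (Proposition 2.2).
* Solutions are bounded. If $u\neq0$ is a solution of constant sign, then $|u|$ is interior to the positive cone of $C_s^0$ (Propositions 2.3–2.5, the last applied on the bounded range of $u$).
* For subcritical reactions, $C_s^0$-local minimizers of the energy are $X$-local minimizers (Proposition 2.6).

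We also use that $\langle Au-Av,(u-v)^+\rangle\le0$ implies $u\le v$ [FI, Proposition 2.2]. The truncation scheme follows [IL].

*Step 1: innermost solutions of constant sign.* Take a negative solution $u_-$, and consider the compact set of solutions in the order interval $[u_-,0]$. On this set $|f_\lambda(x,u)|\le C|u|^{q-1}$. Also $tf_\lambda(x,t)\ge\frac\lambda2|t|^q$ for small $|t|$. Lemmas 6 and 7 therefore show that $0$ is isolated in this set.

Minimizing $\|\cdot\|_q$ over its nonzero elements gives a negative solution $w_-$ such that the only solutions in $[w_-,0]$ are the endpoints. If a positive solution exists, define $w_+$ in the same way. Otherwise set $w_+=+\infty$.

*Step 2: truncations.* Let $\Psi,\Psi_+,\Psi_-$ be the energies with reaction $f_\lambda(x,\max\{\underline w,\min\{t,\overline w\}\})$, where $(\underline w,\overline w)$ equals $(w_-,w_+)$, $(0,w_+)$ and $(w_-,0)$, respectively. Testing with $(\underline w-u)^+$, and with $(u-\overline w)^+$ when $\overline w$ is finite, shows that their critical points lie in $[\underline w,\overline w]$ and solve $(P_\lambda)$. It therefore suffices to find a critical point of $\Psi$ other than $0,w_\pm$.

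All three functionals satisfy the Cerami condition. For finite $\overline w$ this follows from coercivity. Let $\overline w=+\infty$, and let $(u_n)$ be a Cerami sequence of the functional $J$ in question. We argue as in [IL, Lemma 3.2].

The reaction is bounded for $t\le0$, so testing with $-u_n^-$ bounds $\|u_n^-\|$. The quantity $pJ(u_n)-\langle J'(u_n),u_n\rangle$ is bounded, so condition 3 and $\beta>q$ bound $\|u_n\|_\beta$. Testing with $u_n$ gives $\|u_n\|^p\le C(1+\|u_n\|_{\bar r}^{\bar r})$. If $\beta\ge\bar r$, this bounds $\|u_n\|$. Otherwise, interpolation gives

$$\|u_n\|_{\bar r}^{\bar r}\le C\|u_n\|^{p_s^*(\bar r-\beta)/(p_s^*-\beta)},$$

and the exponent is less than $p$ because $\beta>N(\bar r-p)/(ps)$. So $(u_n)$ is bounded and has a convergent subsequence.

*Step 3: a path of negative energy.* Choose nonzero $\varphi_\pm\in C_c^\infty(\Omega)$ with disjoint supports and $\pm\varphi_\pm\ge0$. After multiplying both by a small constant, the segment joining them lies in $[w_-,w_+]$. Since $q<p$, we may also assume that $\Psi<0$ on this segment. Let $U_\pm$ be the component of the open set $\{\Psi_\pm<0\}$ containing $\varphi_\pm$. It is path connected.

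Suppose $w_\pm$ is finite. Then it is the only nonzero critical point of the coercive functional $\Psi_\pm$, so it is the global minimizer. Since $\Psi=\Psi_\pm$ on $\{\pm u\ge0\}$, it is a $C_s^0$-local, hence an $X$-local, minimizer of $\Psi$. Moreover $\Psi_\pm=0$ on $\partial U_\pm$. Ekeland's principle on $\overline{U_\pm}$ and the Palais–Smale condition thus give a critical point in $U_\pm$. Hence $w_\pm\in U_\pm$.

Suppose instead that $w_+=+\infty$. Then $\Psi_+$ has no negative critical value. The deformation lemma, which holds under the Cerami condition [Mo, Chapter 5], gives $\inf_{U_+}\Psi_+=-\infty$.

The maps $u\mapsto\pm u^\pm$ are continuous on $X$, and $\Psi(\pm u^\pm)\le\Psi_\pm(u)$. Apply them to paths in $U_\pm$ starting at $\varphi_\pm$, and join the resulting paths by the segment. We obtain a path in $\{\Psi<0\}$ from $w_-$ to a point $z$. Here $z=w_+$ if $w_+$ is finite, and $\Psi(z)<\Psi(w_-)$ otherwise.

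*Step 4: mountain pass.* Suppose $\Psi$ has no critical points besides $0,w_\pm$. Let $w$ be an endpoint of the path with the larger energy. It is a local minimizer and an isolated critical point, so it is a strict local minimizer.

The infimum of $\Psi$ on a small sphere about $w$ exceeds $\Psi(w)$. Otherwise, a minimizing sequence on the sphere would converge weakly to $w$, by weak lower semicontinuity and strictness. Its norms would converge to $\|w\|$, so it would converge strongly to $w$, which is impossible.

The mountain pass theorem [Mo, Theorem 5.40] now gives a critical value strictly between $\max\{\Psi(w_-),\Psi(z)\}$ and $0$. This is not the energy of $0$ or of $w_\pm$, a contradiction. Hence $\Psi$ has another critical point, and it is nodal by Step 1. ∎
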